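\documentclass[11pt, twoside, letterpaper]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\Real}{\mathbb R}
\newcommand{\Natural}{\mathbb N}
\newcommand{\prob}{\mathbb P}
\newcommand{\expec}{\mathbb E}
\newcommand{\indic}{\mathbb I}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Y}{\mathcal Y}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\ud}{\mathrm d}
\newcommand{\mult}{\mathsf m}

\begin{document}

\title{On the information revealed right after an honest time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the filtration of any process with independent increments, the sigma-field just after an honest time is obtained from the sigma-field at that time by adding a single event. This establishes Barlow's conjecture, known for Brownian filtrations, in the presence of arbitrary jumps. In a general filtration, we prove that new information appears right after some honest time if and only if some honest time is not carried by countably many stopping times, and we characterise these filtrations by the variation of their martingales. As an application, the continuous exit distributions of a L\'evy process from three disjoint open sets have no common part.
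\end{abstract}

\maketitle

\section{The Main Results} \label{sec: results}

\subsection{Honest times, thin and otherwise}

We work with a probability $\prob$ and a right-continuous filtration $\bF = (\F_t)_{t \in \Real_+}$, and set $\F_\infty := \bigvee_t \F_t$. All sigma-fields are completed. Relations between random variables hold almost surely, and those between processes hold up to evanescence. Local martingales are c\`adl\`ag, $X_{0-} := X_0$, and stopping times may be infinite.

\begin{defn}
An $\F_\infty$-measurable time $\rho$ with values in $[0,\infty]$ is \textsl{honest} if, for each $t \in \Real_+$, it agrees on $\set{\rho \leq t}$ with some $\F_t$-measurable variable $R_t$. Write $\Theta_\rho$ for the essential union of the events $\set{\rho = \tau}$ over all stopping times $\tau$. The time $\rho$ is \textsl{thin} if $\prob[\Theta_\rho] = 1$, and it \textsl{avoids all stopping times} if $\prob[\Theta_\rho] = 0$.
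\end{defn}

Note that $\Theta_\rho$ is a countable union of events $\set{\rho = \tau}$, and that it contains $\set{\rho = \infty}$.

Extending a theorem of Nikeghbali and Yor \cite{NY} to filtrations with jumps, Kardaras \cite{K} identified the honest times that avoid all stopping times with the times of maximum of a class of local martingales. See also \cite{AP}, and \cite{Li} for all finite honest times. These representations leave two structural questions open. Which filtrations carry honest times other than the thin ones? And how much can be learnt in the instant that follows such a time? We answer the first question for all filtrations, and the second for all filtrations generated by processes with independent increments.

\subsection{Splitting multiplicity}

For an honest time $\rho$, let $\F_\rho$ be generated by the variables $V_\rho$, where $V$ is optional and $V_\infty$ is any $\F_\infty$-measurable variable. The stochastic intervals $[\tau, \infty)$ form a $\pi$-system generating the optional sigma-field. Hence, if $Y$ is integrable and vanishes on $\set{\rho = \infty}$,
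\begin{equation} \label{eq: test}
\expec[Y \mid \F_\rho] = 0 \iff \expec[Y \indic_{\set{\tau \leq \rho}}] = 0 \text{ for all stopping times } \tau.
\end{equation}
Let $\F_{\rho+}$ consist of the events $A \in \F_\infty$ which, for each $t \in \Real_+$, agree on $\set{\rho \leq t}$ with some $A_t \in \F_t$.\footnote{This is the usual sigma-field generated by progressive processes sampled at $\rho$. If $V$ is progressive, then $V_\rho = V_{R_t \wedge t}$ on $\set{\rho \leq t}$. Conversely, $\indic_A = V_\rho$ on $\set{\rho < \infty}$ for the progressive process $V_t = \limsup_{\mathbb Q \ni q \downarrow t} \indic_{A_q}$. In particular, $\F_\rho \subseteq \F_{\rho+}$.} By right-continuity, $\set{\rho \leq t}$ may be replaced by $\set{\rho < t}$, both here and in the definition of honesty. For the last zero of a Brownian motion before time $1$, the sign of the final excursion is measurable for $\F_{\rho+}$ but not for $\F_\rho$.

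The following invariant goes back to \cite{BPY} and \cite{BEKSY}.

\begin{defn}
The \textsl{splitting multiplicity} $\mult(\bF)$ is the supremum of those $k \in \Natural$ for which there are an honest time $\rho$ and an $\F_{\rho+}$-measurable $\ell$ with values in $\set{1, \ldots, k}$ such that $\min_{i \leq k} \prob[\ell = i \mid \F_\rho] > 0$ with positive probability.
\end{defn}

Thus $\mult(\bF) = 1$ means that $\F_{\rho+} = \F_\rho$ for all honest times $\rho$.

\subsection{Product filtrations}

A \textsl{step process} is a right-continuous process with values in a Polish space which has finitely many jumps on bounded intervals and is constant between them.

\begin{defn} \label{defn: product}
A \textsl{product filtration} is the usual augmentation of the filtration generated by independent processes $W, Y^1, Y^2, \ldots$, where each $Y^k$ is a step process and $W$ is a continuous centred Gaussian process with independent increments and at most countably many coordinates.
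\end{defn}

Any of these processes may be trivial. Every c\`adl\`ag $\Real^d$-valued process $X$ with independent increments generates a product filtration; neither stationarity nor stochastic continuity is needed. Indeed, let $J$ be the countable set of fixed discontinuities of $X$. By the L\'evy--It\^o decomposition \cite[Chapter II, \S\S 4--5]{JSh}, the filtration of $X$ is generated by the following independent objects: the initial value, the continuous Gaussian part, the processes $\Delta X_t \indic_{[t, \infty)}$ for $t \in J$, and, for each $j \in \mathbb Z$, the running sum of the jumps outside $J$ with norm in $(2^j, 2^{j+1}]$.

Recall that $\bF$ is \textsl{immersed} in a larger filtration $\bG$ if all $\bF$-martingales are $\bG$-martingales.

\subsection{The results}

\begin{thm} \label{thm: upper}
Let $\bF$ be a product filtration, or be immersed in one. Then $\mult(\bF) \leq 2$, and for every honest time $\rho$ there is an event $A$ such that
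\[
\F_{\rho+} = \F_\rho \vee \sigma(A).
\]
\end{thm}

The second result makes no assumption on the filtration. For a local martingale $N$, let $K(N)$ be the random set of times $t > 0$ such that $N$ has infinite variation on every neighbourhood of $t$.

\begin{thm} \label{thm: lower}
For any filtration $\bF$, the following are equivalent:
\begin{enumerate}
\item Some honest time is not thin.
\item For some local martingale $N$, the set $K(N)$ is uncountable with positive probability.
\item There is a nonzero $L^2$-bounded martingale $M$ with $M_0 = 0$ and $|\Delta M| \leq |M_-|/2$.
\item $\mult(\bF) \geq 2$.
\end{enumerate}
\end{thm}

Together, the two theorems determine the splitting multiplicity of every product filtration. They are proved in Sections \ref{sec: upper} and \ref{sec: lower}. Section \ref{sec: appl} gives applications, including the result on exit distributions (Theorem \ref{thm: triple}).

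\begin{rem}
For Brownian filtrations, Theorem \ref{thm: upper} is Barlow's conjecture from \cite{BPY}. It was proved by Barlow, \'Emery, Knight, Song and Yor \cite{BEKSY}, building on Tsirelson \cite{T}; see \cite{E} for a survey, and \cite{Mi} for earlier work on germ sigma-fields of Markov processes. To our knowledge, the statement is new for L\'evy processes with infinite L\'evy measure.

We use Tsirelson's idea of comparing the noise with a slightly perturbed copy. The final comparison of two honest times is modelled on De Meyer's treatment \cite{DeM} of Walsh's Brownian motion. In the Gaussian case, any variable with a diffuse law differs almost surely from its perturbed copy. No adapted perturbation of a Poisson process has this property: if $T$ and $T'$ are the first jump times of two unit-rate Poisson processes of a common filtration, then $\prob[0 < |T - T'| \leq \varepsilon] \leq 2 \varepsilon$, so closeness forces equality. The new ingredient is Lemma \ref{lem: sensitive}, which shows that an honest time can survive a perturbation only where it is thin.
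\end{rem}

\begin{rem}
Aksamit, Choulli and Jeanblanc \cite{ACJ} showed that (1) holds when there is a nonconstant continuous local martingale. They also showed that (1) fails in jumping filtrations, which by \cite{JSk} are those whose martingales all have finite variation. Between these extremes, purely discontinuous examples of (1) were given in \cite{K} and \cite{ACJ}. Condition (2) locates the exact boundary. The main work lies in $(2) \Rightarrow (3)$: from jumps alone, one has to build a martingale that leaves zero in both directions without ever jumping from zero or across it.
\end{rem}

\begin{rem}
The number $\mult(\bF)$ depends on $\prob$ only through its null sets, so Theorem \ref{thm: upper} persists under equivalent changes of probability. It also covers strong solutions of L\'evy-driven equations that are Markov in the filtration of the noise, since their filtrations are immersed in it. Finally, $\F_{\rho+}$ is the sigma-field at $\rho$ of the progressively enlarged filtration. This is why the Brownian case enters martingale representation after an honest time; see \cite{JSo}.
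\end{rem}

\section{Applications to Processes with Jumps} \label{sec: appl}

\subsection{Spider martingales} \label{subsec: spider}

For $k \geq 2$, a \textsl{$k$-spider} is a family of nonnegative adapted c\`adl\`ag processes $U^1, \ldots, U^k$, starting from zero, such that
\begin{itemize}
\item for $i \neq j$, $U^i U^j = 0$ and $U^i - U^j$ is a uniformly integrable martingale;
\item $\set{U^i_- = 0} \subseteq \set{U^i = 0}$ for each $i$.
\end{itemize}
It describes a point moving on $k$ half-lines with a common origin, which never enters a half-line by a jump. For continuous processes, the argument below is found in \cite{AY} and \cite{BEKSY}.

\begin{lem} \label{lem: spider}
If there is a nonzero $k$-spider, then $\mult(\bF) \geq k$.
\end{lem}

\begin{proof}
Put $U := \sum_i U^i$. Since $U^i = (U^i - U^j)^+$ for $j \neq i$, the limits $U^i_\infty$ exist and are integrable, and $\prob[U_\infty > 0] > 0$. The zero set of $U$ is closed. Let $\rho$ be its last point on $\set{U_\infty > 0}$, and $\rho := \infty$ elsewhere; this time is honest. The index of the nonzero coordinate is locally constant on $\set{U > 0}$, so it takes a single value $\ell$ on $(\rho, \infty)$. With $\ell := 1$ on $\set{\rho = \infty}$, the variable $\ell$ is $\F_{\rho+}$-measurable.

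Given a stopping time $\tau$, let $\sigma := \inf \set{t \geq \tau : U_t = 0}$. On $\set{U_\infty > 0}$ we have $\tau \leq \rho$ if and only if $\sigma < \infty$. Therefore
\[
\expec[(U^i_\infty - U^j_\infty) \indic_{\set{\tau \leq \rho}}] = \expec[(U^i_\sigma - U^j_\sigma) \indic_{\set{\sigma < \infty}}] = 0.
\]
By \eqref{eq: test}, $\expec[U^i_\infty \mid \F_\rho] = \expec[U_\infty \mid \F_\rho]/k$, which is positive on $\set{\rho < \infty}$. As $U^i_\infty$ vanishes off $\set{\ell = i}$, we get $\min_i \prob[\ell = i \mid \F_\rho] > 0$ on $\set{\rho < \infty}$.
\end{proof}

For an example, let $S$ be a centred L\'evy process of infinite variation without negative jumps, and $R := S - \inf_{t \leq \cdot} S_t$. As in \cite[Lemma 2.1]{K}, the zero set of $R$ is Lebesgue-null, and so $R$ does not jump from zero. Give the excursions of $R$ independent uniform labels in $\set{1, \ldots, k}$. Let $U^i$ equal $R$ on the excursions labelled $i$, and zero elsewhere. Then $U^i - U^j$ is a martingale in the filtration of $(S, U^1, \ldots, U^k)$: the excursion in progress evolves as a martingale until it ends, and later ones contribute zero mean by symmetry. Stopping at time $1$ gives a nonzero $k$-spider.

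Hence $\mult(\bF)$ has no universal bound. On the other hand, by Theorem \ref{thm: upper} and Lemma \ref{lem: spider}, \emph{no nonzero spider with $k \geq 3$ exists in the filtration of any L\'evy noise}. For Walsh's Brownian motion and Brownian noise, this is Tsirelson's theorem \cite{T}.

\subsection{L\'evy filtrations}

Let $\bF$ be generated by a L\'evy process $X$ in $\Real^d$, with L\'evy measure $\nu$. Then
\[
\mult(\bF) = \begin{cases} 1, & \text{if $X$ is a compound Poisson process with drift}, \\ 2, & \text{otherwise}. \end{cases}
\]
In the first case, $\bF$ is generated by one step process, and all honest times are thin by Lemma \ref{lem: finitary} below. In the second case, it suffices to find $N$ with $K(N) = (0, \infty)$. If $X$ has a Gaussian part, take a nonzero coordinate of it. Otherwise $\nu$ is infinite. Choose disjoint sets $E_n$ with $1 \leq \nu[E_n] < \infty$ and put $g := \sum_n \indic_{E_n}/(n \nu[E_n])$. This bounded function lies in $L^2(\nu) \setminus L^1(\nu)$, so the compensated sum of $g(\Delta X)$ will do.

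In the second case, one can even find an honest time that avoids all stopping times and has $\F_{\rho+} \neq \F_\rho$. Apply Theorem \ref{thm: lower} to $X$ stopped at time $1$ to obtain a martingale as in (3). Run its independent copies on successive unit intervals, and stop after the first one with a nonzero terminal value. The resulting $M$ satisfies (3) and $\prob[M_\infty \neq 0] = 1$. Its last zero has the stated properties, by the proof of Lemma \ref{lem: spider} for $(M^+, M^-)$ and Lemma \ref{lem: thin}. This applies, for instance, to a gamma subordinator.

\subsection{Triple points for the harmonic measure of a L\'evy process}

Let $X$ be a L\'evy process in $\Real^d$, with law $\prob_x$ when started from $x$. Let $D_1, D_2, D_3$ be disjoint open sets, and $\tau_i := \inf \set{t \geq 0 : X_t \notin D_i}$. For $x \in D_i$, define the \textsl{continuous exit distribution}
\[
H_i^x[B] := \prob_x[\tau_i < \infty, \ X_{\tau_i-} = X_{\tau_i} \in B].
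\]
Exits by a jump are left out, since they can reach the same region from any number of sets.

\begin{thm} \label{thm: triple}
There is a Borel partition $B_1, B_2, B_3$ of $\Real^d$ such that, for each $i$, $H_i^x[B_i] = 0$ for Lebesgue-almost every $x \in D_i$. If $X_t$ has a density for all $t > 0$, this holds for every $x \in D_i$.
\end{thm}

In particular, $H_1^{x_1} \wedge H_2^{x_2} \wedge H_3^{x_3} = 0$ for such starting points. For Brownian motion, this was conjectured by Bishop \cite{Bi} and proved by Tsirelson \cite{T}, whose use of time reversal we follow; an analytic proof is given in \cite{TV}. Brownian motion and two complementary half-spaces show that three sets are needed.

\begin{proof}
Let $Y$ have increments distributed as those of $-X$, and start from an independent standard Gaussian vector. Let $T$ be the first jump time of an independent unit-rate Poisson process $\Pi$. The filtration $\bF$ of $(Y, \Pi)$ is a product filtration. Set $X_s := Y_{(T-s)-}$ for $s \in [0, T)$. By duality \cite[Section II.1]{Be}, the law of this killed path has the same null sets as the $\sigma$-finite law of the original process, started from Lebesgue measure and killed at an independent unit exponential time.

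On the disjoint events $E_i := \set{X_0 \in D_i, \ \tau_i < T, \ X_{\tau_i-} = X_{\tau_i}}$ set $\rho := T - \tau_i$ and $\ell := i$. Elsewhere set $\rho := \infty$ and $\ell := 1$. On $\set{T \leq t}$, the pair $(\rho, \ell)$ is determined by $\F_t$. On $\set{\rho < t < T}$, the index $\ell$ is determined by $Y_{t-} \in D_\ell$, and $\rho = \sup \set{s \leq t : Y_{s-} \notin D_\ell}$. Hence $\rho$ is honest and $\ell$ is $\F_{\rho+}$-measurable. By Theorem \ref{thm: upper}, there is a first index $\kappa$ whose conditional probability given $\F_\rho$ vanishes. It is $\F_\rho$-measurable, and $\prob[\ell = \kappa] = 0$.

By the strong Markov property, every optional process is a measurable function of $t$ and of the path of $(Y, \Pi)$ stopped at $t$. On $E_i$, the process $\Pi$ vanishes on $[0, \rho]$ and $Y_\rho = Y_{\rho-}$. Thus $\rho$ and the stopped path are obtained by reversing the killed path $(X_{\tau_i + s})_{0 \leq s < T - \tau_i}$. It follows that there is a measurable map $\Phi$ from killed paths to $\set{1,2,3}$, the same for all $i$, such that $\kappa = \Phi(X_{\tau_i + \cdot})$ on $E_i$.

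Let $q_i(y)$ be the probability that $\Phi$ equals $i$ for the process started from $y$ and killed at unit rate. Since $\prob[E_i \cap \set{\kappa = i}] = 0$, the strong Markov property and the lack of memory of the killing time give
\[
\int_{D_i} \expec_x \big[ e^{-\tau_i} \indic_{\set{\tau_i < \infty, \, X_{\tau_i-} = X_{\tau_i}}} \, q_i(X_{\tau_i}) \big] \, \ud x = 0.
\]
As $q_1 + q_2 + q_3 = 1$, we may choose a partition with $B_i \subseteq \set{q_i > 0}$, which proves the first claim. The second follows from $H_i^x[B_i] = \lim_{t \downarrow 0} \expec_x \big[ \indic_{\set{t < \tau_i}} H_i^{X_t}[B_i] \big]$.
\end{proof}

\section{Proof of Theorem \ref{thm: upper}} \label{sec: upper}

Throughout this section, $\rho$ is an honest time and $\Theta := \Theta_\rho \in \F_\rho$.

\subsection{Preliminary facts}

The next three lemmas are known; the second and third are used in \cite{BEKSY}. We include their short proofs.

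\begin{lem} \label{lem: thin}
The sigma-fields $\F_\rho$ and $\F_{\rho+}$ have the same trace on $\Theta$.
\end{lem}

\begin{proof}
This is clear on $\set{\rho = \infty}$. If $V$ is progressive and $\tau$ is a stopping time, the process $V_\tau \indic_{[\tau, \infty)}$ is optional, and its value at $\rho$ equals $V_\rho$ on $\set{\rho = \tau < \infty}$.
\end{proof}

\begin{lem} \label{lem: one event}
Suppose that $\min_i \prob[B_i \mid \F_\rho] = 0$ for every partition of $\Omega$ into events $B_1, B_2, B_3 \in \F_{\rho+}$. Then $\F_{\rho+} = \F_\rho \vee \sigma(A)$ for some $A$.
\end{lem}

\begin{proof}
For $B \in \F_{\rho+}$, write $p(B) := \prob[B \mid \F_\rho]$ and $C(B) := \set{0 < p(B) < 1}$. The class of the sets $C(B)$ is closed under countable unions: given $(B_n)$, use $B_n$ on $C(B_n) \setminus \bigcup_{m < n} C(B_m)$. So there is $A \in \F_{\rho+}$ such that $C(A)$ contains every $C(B)$.

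Let $B \in \F_{\rho+}$. Outside $C(A)$, it agrees with $\set{p(B) = 1}$. On $C(A)$, the partition $(A \cap B, A \setminus B, A^c)$ shows that $p(A \setminus B) = 0$ wherever $p(A \cap B) > 0$. Hence $B$ agrees with $\set{p(A \cap B) > 0}$ on $C(A) \cap A$. The set $C(A) \cap A^c$ is treated in the same way.
\end{proof}

\begin{lem} \label{lem: immersion}
If $\bF$ is immersed in $\bG$, then $\expec[Y \mid \G_\rho] = \expec[Y \mid \F_\rho]$ for all bounded $\F_\infty$-measurable $Y$.
\end{lem}

\begin{proof}
We may assume that $\expec[Y \mid \F_\rho] = 0$, so that $Y = 0$ on $\set{\rho = \infty}$. For a $\bG$-stopping time $\tau$, let $V$ be its conditional distribution function given $\F_\infty$. Immersion gives $V_t = \prob[\tau \leq t \mid \F_t]$, so $V$ is $\bF$-optional. Then $\expec[Y \indic_{\set{\tau \leq \rho}}] = \expec[Y V_\rho] = 0$, and \eqref{eq: test} applies in $\bG$.
\end{proof}

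In the setting of Lemma \ref{lem: immersion}, $\rho$ is honest for $\bG$ and $\F_{\rho+} \subseteq \G_{\rho+}$, whence $\mult(\bF) \leq \mult(\bG)$. It therefore suffices to prove $\mult(\bF) \leq 2$ when $\bF$ is \emph{a product filtration as in Definition \ref{defn: product}}, which we assume from now on.

We shall twice use the following observation.
\begin{itemize}
\item[$(*)$] If the $[0,\infty]$-valued variables $S$ and $S'$ are conditionally independent given $\mathcal C$, there are $\mathcal C$-measurable $S_1, S_2, \ldots$ with $\set{S = S'} \subseteq \bigcup_m \set{S = S_m}$.
\end{itemize}
Indeed, by Fubini's theorem, $S$ is an atom of its conditional law on $\set{S = S'}$. Every such atom is a conditional quantile of rational order.

\subsection{Times determined by finitely many step processes}

Set $\Y_k := \sigma(Y^1, \ldots, Y^k)$.

\begin{lem} \label{lem: finitary}
If $S$ is $\Y_k$-measurable, then $\set{\rho = S} \subseteq \Theta$.
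\end{lem}

\begin{proof}
Let $Z := (Y^1, \ldots, Y^k)$, let $T_1 \leq T_2 \leq \cdots$ be its successive jump times, and $T_0 := 0$. Write $Z^\sigma$ for $Z$ stopped at $\sigma$, and $\zeta := (W, Y^{k+1}, Y^{k+2}, \ldots)$. The event $\set{\rho = S < \infty}$ is covered by the countably many events
\[
E := \set{\rho = S, \ T_j \leq \rho \leq t, \ u < T_{j+1}}, \qquad j \geq 0, \quad t < u \text{ rational}.
\]
Fix one of them. As $R_t$ is $\F_t$-measurable and $t < u$, we have $R_t = r(Z^u, \zeta)$ for a measurable map $r$. On $E$ we have $Z^u = Z^{T_j}$, and hence $S = r(Z^{T_j}, \zeta)$. Since $\zeta$ is independent of $Z$, the two sides of this equality are conditionally independent given $Z^{T_j}$. By $(*)$, on $E$ the time $\rho$ equals one of countably many $\F_{T_j}$-measurable variables $S_m$. It then equals $S_m \vee T_j$, which is a stopping time.
\end{proof}

\subsection{A perturbation of the noise}

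Choose independent standard Gaussian variables $(\gamma_k)$, independent of $(Y^k)$, whose closed linear span contains all coordinates of all $W_t$. We enlarge the probability space whenever necessary. Put $\omega := (\gamma_k, Y^k)_{k \in \Natural}$, and call $(\gamma_k, Y^k)$ its $k$th \textsl{block}. Every $\F_\infty$-measurable variable is a measurable function of $\omega$.

Fix an even $n \in \Natural$. Let $\widetilde\omega = (\widetilde\gamma_k, \widetilde Y^k)_k$ be an independent copy of $\omega$, and let $(\kappa_k)$ be uniform on $\set{1, \ldots, n}$, independent of each other and of $(\omega, \widetilde\omega)$. For $j = 0, \ldots, n$, define $\omega^j$ by letting its $k$th block consist of
\[
\cos \Big( \frac{j \pi}{2n} \Big) \gamma_k + \sin \Big( \frac{j \pi}{2n} \Big) \widetilde\gamma_k \qquad \text{and} \qquad \begin{cases} \widetilde Y^k, & \text{if } \kappa_k \leq j, \\ Y^k, & \text{if } \kappa_k > j. \end{cases}
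\]
Each $\omega^j$ has the law of $\omega$, and the construction is independent across blocks. For a variable $V = f(\omega^0)$, write $V' := f(\omega^1)$. We need four properties.
\begin{enumerate}
\item[(P1)] $\omega^0 = \omega$ and $\omega^n = \widetilde\omega$ are independent.
\item[(P2)] The pairs $(\omega^{j-1}, \omega^j)$ all have the same law, and this law is symmetric.
\item[(P3)] For bounded $V$, $\expec|V - V'| \to 0$ as $n \to \infty$.
\item[(P4)] Let $\bG$ be the usual augmentation of $\big(\F_t \vee \sigma(\widetilde\omega, \kappa_1, \kappa_2, \ldots)\big)_t$. Then $\bF$ is immersed in $\bG$, and $V'$ is $\G_t$-measurable whenever $V$ is $\F_t$-measurable.
\end{enumerate}
Property (P1) is clear. For (P2), consecutive Gaussian coordinates have correlation $\cos(\pi/2n)$, while consecutive step processes are independent with probability $1/n$ and identical otherwise. Property (P3) is clear when $f$ depends on finitely many blocks and is continuous in their Gaussian coordinates, and such functions are dense in $L^1$. For (P4), the added sigma-field is independent of $\F_\infty$. Moreover, the processes $(Y^k)'$ and $W' = \cos(\pi/2n) W + \sin(\pi/2n) \widetilde W$ are $\bG$-adapted.

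\begin{lem} \label{lem: sensitive}
For every even $n$, it holds that $\set{\rho = \rho'} \subseteq \Theta$.
\end{lem}

\begin{proof}
Write $\rho = f(\omega)$ and $C := \set{\rho = \rho'}$. For $k \in \Natural$, split $\omega^j = (a^j, b^j)$ into its first $k$ blocks and the remaining ones. For deterministic $a, a'$, set
\[
q_k(a, a') := \prob[f(a, b^0) = f(a', b^1)],
\]
and let $\varphi_k(a)$ be the lower median of the law of $f(a, b^0)$. By martingale convergence, $Q_k := q_k(a^0, a^1) = \prob[C \mid a^0, a^1]$ tends to $\indic_C$ as $k \to \infty$.

For fixed $a, a'$, consider the chain of $n$ equalities
\[
f(a, b^0) = f(a', b^1) = f(a, b^2) = \cdots = f(a', b^{n-1}) = f(a, b^n).
\]
By (P2), each of them fails with probability $1 - q_k(a, a')$. So the two ends agree with probability at least $1 - n(1 - q_k(a, a'))$. By (P1), they are independent with a common law, which must therefore have an atom of at least that mass. An atom of mass greater than $1/2$ is the median. Consequently,
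\[
\prob[f(a, b^0) \neq \varphi_k(a)] \leq 2n (1 - q_k(a, a')),
\]
the bound being trivial when $n(1 - q_k(a,a')) \geq 1/2$. It follows that
\[
\prob \big[ C \cap \set{\rho \neq \varphi_k(a^0)} \big] \leq \expec|\indic_C - Q_k| + 2n \, \expec[Q_k (1 - Q_k)] \longrightarrow 0 \quad (k \to \infty).
\]
By symmetry, the same holds for $\rho'$ and $\varphi_k(a^1)$. Hence
\begin{equation} \label{eq: cover}
C \subseteq \bigcup_{k \in \Natural} \set{\rho = \varphi_k(a^0) = \varphi_k(a^1)}.
\end{equation}

Fix $k$. The Gaussian coordinates of $(a^0, a^1)$ have a strictly positive density on $\Real^{2k}$, and are independent of all the step processes. An equivalent change of probability, with density depending only on these coordinates, makes them independent. Under the new probability, $\varphi_k(a^0)$ and $\varphi_k(a^1)$ are conditionally independent given $\Y_k$. By $(*)$, where they agree they equal one of countably many $\Y_k$-measurable variables. The claim now follows from \eqref{eq: cover} and Lemma \ref{lem: finitary}.
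\end{proof}

\subsection{Conclusion of the proof}

Let $\ell$ be $\F_{\rho+}$-measurable with values in $\set{1,2,3}$. Set $p_i := \prob[\ell = i \mid \F_\rho]$ and $p := \min_i p_i$. In view of Lemma \ref{lem: one event}, it remains to show that $p = 0$.

Since $p_\ell > 0$, we may define the weight $w := p / p_\ell \in [0,1]$. By Lemma \ref{lem: thin}, $p$ and $w$ vanish on $\Theta$, and in particular on $\set{\rho = \infty}$. By (P4) and Lemma \ref{lem: immersion},
\begin{equation} \label{eq: balanced}
\expec[w \indic_{\set{\ell = i}} \mid \G_\rho] = \expec[w \indic_{\set{\ell = i}} \mid \F_\rho] = p, \qquad i = 1, 2, 3.
\end{equation}
Summing over $i$ gives $\expec[w] = 3 \expec[p]$.

By (P4), for each dyadic $q$ there is a $\G_q$-measurable $\ell'_q \in \set{1,2,3}$ that equals $\ell'$ on $\set{\rho' \leq q}$. For $t > 0$, let $q_m(t)$ be the largest multiple of $2^{-m}$ strictly below $t$, and put $\Lambda_t := \limsup_m \ell'_{q_m(t)}$; also put $\Lambda_0 := \Lambda_\infty := 1$. The process $\Lambda$ is $\bG$-predictable, and $\Lambda_t = \ell'$ for $\rho' < t < \infty$. Using \eqref{eq: balanced},
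\[
\expec \big[ (w \wedge w') \indic_{\set{\ell = \ell', \, \rho' < \rho}} \big] \leq \expec \big[ w \indic_{\set{\ell = \Lambda_\rho}} \big] = \expec[p].
\]
By (P2), the same bound holds with $\set{\rho < \rho'}$ in place of $\set{\rho' < \rho}$. By Lemma \ref{lem: sensitive}, $w = 0$ on $\set{\rho = \rho'}$. Therefore
\[
\expec \big[ (w \wedge w') \indic_{\set{\ell = \ell'}} \big] \leq 2 \expec[p].
\]
As $n \to \infty$, the left-hand side tends to $\expec[w] = 3 \expec[p]$ by (P3). Hence $p = 0$. \qed

\section{Proof of Theorem \ref{thm: lower}} \label{sec: lower}

The filtration is now arbitrary. If $M$ is as in (3), then $(M^+, M^-)$ is a nonzero $2$-spider, so Lemma \ref{lem: spider} gives $(3) \Rightarrow (4)$. Lemma \ref{lem: thin} gives $(4) \Rightarrow (1)$. The other two implications are proved below.

\subsection{Proof of implication $(1) \Rightarrow (2)$}

Take an honest time $\rho$ that is not thin, and redefine it to be infinite on $\Theta_\rho$. It remains honest, $\prob[\rho < \infty] > 0$, and $\prob[\rho = \tau < \infty] = 0$ for all stopping times $\tau$. Let $U$ and $A$ be the optional and dual optional projections of $\indic_{[\rho, \infty)}$. Then $A$ is continuous and not identically zero, and $N := U - A$ is a martingale. We show that $\ud A$ is carried by $K(N)$, which gives (2).

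For an honest time, the optional projection of $\indic_{[0, \rho]}$ equals $1$ at $\rho$ on $\set{\rho < \infty}$; see \cite[Proposition 5.1]{J}. Here that projection is $1 - U$. Thus $\ud A$ is carried by $\set{U = 0}$ and, being atomless, by $\set{U_- = 0}$.

For rational $q$, the martingale $\prob[\rho \leq q \mid \F_t]$ is bounded away from zero on $\set{\rho \leq q}$, and is dominated by $U_t$ for $t \geq q$. So $U_- > 0$ on $(\rho, \infty)$, and $\indic_{\set{U_- = 0}} \indic_{[\rho, \infty)}$ vanishes off the graph of $\rho$. Taking optional projections yields $\indic_{\set{U_- = 0}} U = 0$. In other words, $U$ does not jump from zero. Consequently, the local martingale $N^0 := \int \indic_{\set{U_- = 0}} \ud N$ is continuous.

Fix rationals $s < t$, and work on the event that $N$, and hence $U$, has finite variation on $[s,t]$. There, the increments of $N^0$ on $[s,t]$ are pathwise Stieltjes integrals, by the local character of stochastic integration \cite[Section IV.2]{P}. Being a continuous local martingale of finite variation on $[s,t]$, the process $N^0$ is constant on that interval.

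We also have $\int_{(s,t]} \indic_{\set{U_- = 0}} \ud U = 0$. Indeed, the jumps do not contribute. For the continuous part, apply the pathwise change of variables formula to $\varepsilon (1 - e^{-U/\varepsilon})$ and let $\varepsilon \downarrow 0$, using dominated convergence. Subtracting the two integrals gives
\[
A_t - A_s = \int_{(s,t]} \indic_{\set{U_- = 0}} \ud A = 0.
\]
Thus $\ud A$ is carried by $K(N)$. \qed

\subsection{Proof of implication $(2) \Rightarrow (3)$}

If there is a nonconstant continuous local martingale, subtracting its initial value and stopping it gives (3). We therefore \emph{assume that all local martingales are purely discontinuous}.

The plan is to extract from $N$ a sequence of martingales with ever smaller jumps, whose brackets all follow one continuous clock. The martingale $M$ will be driven by later members of the sequence as it gets closer to zero.

After removing a part of finite variation and stopping, we may assume that $N$ in (2) is bounded, with $N_0 = 0$. Let $\mu$ be its jump measure, $\nu$ the compensator of $\mu$, and $\Gamma[\ud t] := \int_\Real |x| \, \nu[\ud t, \ud x]$. We use the notation $*$ and the bracket formulas for compensated jump measures from \cite[\S II.1d]{JSh}.

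\begin{lem} \label{lem: clock}
There is a continuous adapted nondecreasing process $c$ with $c_0 = 0$, $c_\infty \leq 1$ and $\expec[c_\infty] > 0$, such that, almost surely, $\Gamma[(s,t]] = \infty$ whenever $c_s < c_t$.
\end{lem}

\begin{proof}
The set $K := K(N) \cup \set{0}$ is closed, and it is progressive because $\bF$ is right-continuous. It is optional, being the set where the adapted right-continuous process $\sup (K \cap [0,t])$ equals $t$.

Consider the pairs $(\omega, \pi)$ such that $\pi$ is an atomless probability on $\Real_+$ with $\pi[K(\omega)] = 1$. They form a product-measurable set whose projection is the event that $K$ is uncountable. Measurable selection provides such a random $\pi$ on this event; put $\pi := 0$ elsewhere. The dual optional projection $\widetilde c$ of $t \mapsto \pi[[0,t]]$ is continuous, is carried by $K$, and has $\expec[\widetilde c_\infty] > 0$. Set $c := \widetilde c \wedge 1$.

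If $c_s < c_t$, then $(s,t)$ meets $K(N)$. So it remains to check, for rational $s < t$, that $N$ has finite variation on $[s,t]$ wherever $\Gamma[(s,t]] < \infty$. For $k \in \Natural$, let $T := \inf \set{u \geq s : \Gamma[(s,u]] > k}$. Since $N$ has bounded jumps, $\Gamma[(s,T]]$ is bounded. Hence $N = x * (\mu - \nu)$ has integrable variation on $(s,T]$. Finally, $T \geq t$ on $\set{\Gamma[(s,t]] \leq k}$.
\end{proof}

For $m \in \Natural$, let $g_m(x) := \max \set{-1, \min \set{mx, 1}}$ and $\zeta^m := g_m * (\mu - \nu)$. These are $L^2$-bounded martingales with $|\Delta \zeta^m| \leq 2$ and $\Delta \ang{\zeta^m} \leq 1$. Let $\mathcal Z$ be the class of integrals $\int H \, \ud \zeta^m$, where $m \in \Natural$ and $H$ is bounded, nonnegative and predictable. Then
\begin{equation} \label{eq: positive}
\ang{\xi, \xi'} \text{ is nondecreasing for all } \xi, \xi' \in \mathcal Z.
\end{equation}
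Indeed, the continuous part of $\ang{\zeta^m, \zeta^l}$ is an integral of $g_m g_l \geq 0$. Its jump at a predictable time $T$ is the conditional covariance, given $\F_{T-}$, of two nondecreasing functions of $\Delta N_T$, and so is nonnegative.

\begin{lem} \label{lem: drivers}
For each $\eta > 0$ there is $\xi \in \mathcal Z$ with
\[
|\Delta \xi| \leq \eta, \qquad \ang{\xi}_\infty \leq 2, \qquad \expec \big[ \sup\nolimits_t |\ang{\xi}_t - c_t| \big] \leq \eta.
\]
\end{lem}

\begin{proof}
Since predictable jumps of $N$ have conditional mean zero, $\ang{\zeta^m, N} = (x g_m(x)) * \nu$. The increment of this process over $(s,t]$ increases to $\Gamma[(s,t]]$ as $m \to \infty$. By the Kunita--Watanabe inequality and Lemma \ref{lem: clock}, almost surely,
\begin{equation} \label{eq: explode}
\lim_{m \to \infty} \big( \ang{\zeta^m}_t - \ang{\zeta^m}_s \big) = \infty \quad \text{whenever } c_s < c_t.
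\end{equation}
Fix an integer $r \geq 3/\eta$, and let $\tau_i := \inf \set{t : c_t \geq i/r}$ for $i = 0, \ldots, r$. Define
\[
\sigma_i := \tau_i \wedge \inf \set{t \geq \tau_{i-1} : \ang{\zeta^m}_t - \ang{\zeta^m}_{\tau_{i-1}} \geq r}, \qquad \xi := \frac{1}{r} \sum_{i=1}^r \int \indic_{(\tau_{i-1}, \sigma_i]} \ud \zeta^m.
\]
Then $|\Delta \xi| \leq 2/r$. The increment of $\ang{\xi}$ over $(\tau_{i-1}, \tau_i]$ is at most $1/r + 1/r^2$, so $\ang{\xi}_\infty \leq 2$. By \eqref{eq: explode}, with probability tending to one as $m \to \infty$, this increment is at least $1/r$ for every $i$ with $\tau_i < \infty$. On that event, $\sup_t |\ang{\xi}_t - c_t| \leq 2/r$. Since the supremum never exceeds $2$, a large $m$ has the required properties.
\end{proof}

Fix a smooth $\psi$ with $\indic_{[-1,1]} \leq \psi \leq \indic_{(-2,2)}$. Let $\delta_0 := 1$, and let $0 < \delta_n \leq \delta_{n-1}/2$ be numbers to be chosen later. Put $\psi_0 := 1$ and $\psi_n := \psi(\cdot / \delta_n)$ for $n \geq 1$, so that $\psi_n \leq \psi_{n-1}$. Take $\xi^n$ from Lemma \ref{lem: drivers} with $\eta = \delta_n^3$, and write $c^n := \ang{\xi^n}$. Let $M^n$ be the solution, started from zero, of
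\begin{equation} \label{eq: sde}
\ud M^n = \sum_{k=1}^{n-1} (\psi_{k-1} - \psi_k)(M^n_-) \, \ud \xi^k + \psi_{n-1}(M^n_-) \, \ud \xi^n.
\end{equation}
It exists and is unique because the coefficients are Lipschitz \cite[Section V.3]{P}. The coefficients are nonnegative and sum to one, so $\ud \ang{M^n} \leq \sum_{k \leq n} \ud c^k$ and $\ang{M^n}_\infty \leq 2n$. Furthermore, $\psi_{k-1} - \psi_k$ vanishes on $[-\delta_k, \delta_k]$ and $|\Delta \xi^k| \leq \delta_k/2$. This gives
\begin{equation} \label{eq: jumps}
|\Delta M^n| \leq |M^n_-|/2 + \delta_n^3.
\end{equation}

\begin{lem} \label{lem: cauchy}
It holds that $\expec[(M^{n+1}_\infty - M^n_\infty)^2] \leq C_n \delta_n$, where $C_n$ depends only on $\psi$, $n$ and $\delta_1, \ldots, \delta_{n-1}$.
\end{lem}

\begin{proof}
Write $X := M^{n+1}$, $f := \psi_n^2$, and $I_k := \expec \int_0^\infty f(X_-) \, \ud c^k$ for $k \in \set{n, n+1}$.

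\emph{Step 1: a bound on $I_{n+1}$.} On $\set{|X_-| \leq 2 \delta_n}$, the equation for $X$ reads
\[
\ud X = (1 - \psi_n(X_-)) \, \ud \xi^n + \psi_n(X_-) \, \ud \xi^{n+1}.
\]
On this set, $|\Delta X| \leq \delta_n$, and $\ud \ang{X} \geq f(X_-) \, \ud c^{n+1}$ by \eqref{eq: positive}. Define a convex function by $\Phi(0) = \Phi'(0) = 0$ and $\Phi'' = \psi(\cdot / (3 \delta_n))$. Then $|\Phi'| \leq 6 \delta_n$, and $\Phi'' = 1$ on $[-3 \delta_n, 3 \delta_n]$. It\^o's formula gives
\[
\frac{I_{n+1}}{2} \leq \frac12 \, \expec \int_0^\infty \indic_{\set{|X_-| \leq 2 \delta_n}} \ud [X] \leq \expec[\Phi(X_\infty)] \leq 6 \delta_n \sqrt{2n+2}.
\]

\emph{Step 2: comparison of $I_n$ and $I_{n+1}$.} The process $h := c^n - c^{n+1}$ is bounded, predictable and of finite variation, and $h^* := \sup_t |h_t|$ satisfies $\expec[h^*] \leq 2 \delta_n^3$. Integration by parts gives
\[
\int_0^\infty f(X_-) \, \ud h = f(X_\infty) h_\infty - \int_0^\infty h \, \ud f(X).
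\]
By It\^o's formula, $f(X)$ is the sum of an $L^2$-bounded martingale and a process whose variation is dominated by $\frac12 \|f''\|_\infty \, \ud [X]$. Since $h$ is predictable, $\expec \int |h| \, \ud [X] = \expec \int |h| \, \ud \ang{X} \leq (2n+2) \expec[h^*]$. Hence
\[
|I_n - I_{n+1}| \leq 2 \delta_n^3 \big( 1 + (n+1) \, \delta_n^{-2} \, \|(\psi^2)''\|_\infty \big).
\]
Together with Step 1, this gives $I_n + I_{n+1} \leq C n \delta_n$, with $C$ depending only on $\psi$.

\emph{Step 3: stability.} Let $a_1, \ldots, a_n$ be the coefficients in \eqref{eq: sde}. They have a common Lipschitz constant $L$ that depends only on $\psi$ and $\delta_1, \ldots, \delta_{n-1}$. The difference $D := X - M^n$ satisfies
\[
D = \sum_{k=1}^n \int \big( a_k(X_-) - a_k(M^n_-) \big) \ud \xi^k + E, \qquad E := \int \psi_n(X_-) \, \ud (\xi^{n+1} - \xi^n).
\]
By \eqref{eq: positive}, $\expec[\ang{E}_\infty] \leq I_n + I_{n+1}$. Moreover, $\ud \ang{D} \leq D_-^2 \, \ud B + 2 \, \ud \ang{E}$, where the predictable process $B := 2 n L^2 \sum_{k \leq n} c^k$ is bounded by $4 n^2 L^2$. The process $G := e^{-B}$ satisfies $\ud G \leq - G \, \ud B$, including at the jumps of $B$. Integrating by parts,
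\[
\expec[G_\infty D_\infty^2] = \expec \int_0^\infty D_-^2 \, \ud G + \expec \int_0^\infty G \, \ud \ang{D} \leq 2 \, \expec[\ang{E}_\infty].
\]
The claim follows with $C_n := 2 C n \exp(4 n^2 L^2)$.
\end{proof}

To conclude, define $\alpha > 0$ by $2 \alpha^2 = \expec[c_\infty]$. Since $C_n$ does not depend on $\delta_n, \delta_{n+1}, \ldots$, we can choose the $\delta_n$ recursively so that $\delta_1^3 \leq \alpha^2$ and $C_n \delta_n \leq 4^{-n-1} \alpha^2$ for all $n$. By Lemma \ref{lem: cauchy},
\[
\sum_{n \geq 1} \|M^{n+1}_\infty - M^n_\infty\|_{L^2} \leq \alpha/2.
\]
Doob's inequality shows that $M^n$ converges uniformly in time, almost surely and in $L^2$, to an $L^2$-bounded martingale $M$ with $M_0 = 0$. Passing to the limit in \eqref{eq: jumps} gives $|\Delta M| \leq |M_-|/2$. Finally, $M^1 = \xi^1$ and $\|\xi^1_\infty\|_{L^2}^2 \geq \expec[c_\infty] - \delta_1^3 \geq \alpha^2$. Therefore $\|M_\infty\|_{L^2} \geq \alpha/2 > 0$, which proves (3). \qed

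\end{document}
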